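\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern,microtype,mathtools,amssymb,amsthm}
\usepackage[a4paper,margin=28mm]{geometry}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\Pp}{\mathbb P}
\newcommand{\E}{\mathbb E}
\newcommand{\R}{\mathbb R}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cF}{\mathcal F}
\newcommand{\cN}{\mathcal N}
\newcommand{\dimH}{\operatorname{dim}_{\mathrm H}}
\newcommand{\dimB}{\operatorname{dim}_{\mathrm B}}
\DeclareMathOperator{\capa}{cap}
\setlist[enumerate]{label=\textup{(\roman*)},leftmargin=*,itemsep=2pt,topsep=4pt}
\title{A short proof of the percolation dimension formula\\
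for three-dimensional Brownian motion}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle
\begin{abstract}
Shiraishi recently showed that the least Hausdorff dimension of a curve
from $W_0$ to $W_1$ in the range $W([0,1])$ of three-dimensional
Brownian motion is almost surely $2\theta$, and that continuum many
H\"older arcs attain it. Here $\theta\in(1/2,5/6]$ is the growth exponent
of distances in the intersection graph of $n$ equal pieces of the path.
We give a simpler proof of the full theorem. No submultiplicative
inequality is needed, and all the minimizing arcs come from one
construction with nested chains. A Cameron--Martin shift replaces the
theorem on pioneer double cut points in the proof of nonuniqueness, and
a short capacity estimate replaces the scaling limit of loop-erased
random walk in the proof that $\theta\le5/6$.
\end{abstract}
\tableofcontents

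\section{Introduction}\label{sec:intro}

A curve that runs between the two ends of a Brownian path, without
leaving its range, can take shortcuts at self-intersections. We are
concerned with how far these shortcuts can lower its Hausdorff dimension.
The infimum is a form of Burdzy's percolation dimension~\cite{Burdzy}.

In the plane, the range contains no line segment, by
Pemantle~\cite{Pemantle}, but it contains an $\mathrm{SLE}_2$ curve, by
Zhan~\cite{Zhan}. In three dimensions, Lawler~\cite{LawlerCut} proved
that the infimum exceeds one and Fargason~\cite{Fargason} that it is
less than two. Shiraishi~\cite{Shiraishi} has now expressed it through a
graph distance exponent and shown that it is attained. Independently,
B\"aumler and Hutchcroft~\cite{BH} obtained the exponent of the expected
distances for a wide class of random quotients of the line, including
the Brownian range; their theorem does not cover almost sure growth or
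curves. The purpose of this paper is to simplify the proof of
Shiraishi's theorem.

Let $W$ be standard Brownian motion in $\R^3$ with $W_0=0$, and let
$K=W([0,1])$. Denote Hausdorff and box dimension by $\dimH$ and $\dimB$,
and put
\[
 \mathfrak p_3(W)=\inf\bigl\{\dimH\eta([0,1]):
 \eta:[0,1]\to K\text{ continuous},\ \eta(0)=W_0,\ \eta(1)=W_1\bigr\}.
\]
A curve is \emph{simple} if it is injective. The graph $G_n$ has as
vertices the intervals $[i/n,(i+1)/n]$, $0\le i<n$, two distinct
intervals being adjacent when their images under $W$ meet. Let $L_n$ be
the graph distance from the first interval to the last, and let $V_n$ be
the diameter of $G_n$.

\subsection{Main result}

The statement we prove is \cite[Theorem~1.1]{Shiraishi}.

\begin{theorem}\label{thm:main}
There is a constant $\theta\in(1/2,5/6]$ with the following properties,
where $\gamma_3=2\theta$. For each $p>0$,
\begin{equation}\label{eq:moments}
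 \E[L_n^p]=n^{p\theta+o(1)}\quad\text{and}\quad
 \E[V_n^p]=n^{p\theta+o(1)}.
\end{equation}
Almost surely,
\begin{equation}\label{eq:growth}
 \lim_{n\to\infty}\frac{\log L_n}{\log n}
 =\lim_{n\to\infty}\frac{\log V_n}{\log n}=\theta,
\end{equation}
$\mathfrak p_3(W)=\gamma_3$, and $K$ contains continuum many simple
curves $\eta:[0,1]\to K$ from $W_0$ to $W_1$, no two with the same
image, each of which is $\beta$-H\"older for all $0<\beta<1/\gamma_3$
and has $\dimH\eta([0,1])=\dimB\eta([0,1])=\gamma_3$.
\end{theorem}

\begin{remark}
Apart from textbook facts about Brownian motion and Newtonian capacity,
we quote one result: Lawler's theorem that $\mathfrak p_3(W)>1$ almost
surely \cite[Corollary~1.2]{LawlerCut}. As in \cite{Shiraishi}, it
supplies the strict inequality $\theta>1/2$ and nothing else. We do not
address the other results of \cite{Shiraishi}, such as the limiting
metrics or the comparison with the loop-erased random walk exponent.
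\end{remark}

\subsection{Proof of the main theorem}

Several ideas are taken from \cite{Shiraishi}: maximizing distances over
subintervals to get an exponential tail, working at record scales,
bounding dimension from below by a H\"older function of Brownian
position and Kaufman's theorem, and building curves on meshes whose
ratios grow. We prove what we need of each. The argument differs in four
places.

\emph{The exponent.} In \cite{Shiraishi} the exponent is constructed
first, by a comparison of two meshes, a product inequality and Fekete's
lemma. Further comparisons and the Paley--Zygmund inequality transfer it
to $L_n$. We omit this stage and define $\theta$ as an upper limit of
medians. The tail bound then gives the upper estimates. An upper limit
also suffices to produce record scales, and from these the H\"older
function needed for the dimension bound. That function bounds $L_n$ from
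below for \emph{every} $n$, so the limits exist.

\emph{Simple curves.} In \cite{Shiraishi} a curve is constructed, its
loops are erased, and it is reparametrized by $p$-variation. We keep the
approximating chains minimal, as in the classical construction of arcs
from simple chains \cite[Chapter~3]{HY}. The limit is then simple and
H\"older at once.

\emph{Nonuniqueness.} The proof in \cite{Shiraishi} makes detours around
double points of a given minimizer, and needs the theorem of Gao, Li,
Liu and Qian~\cite{GLLQ} that pioneer double cut points do not exist. We
use only that, with positive probability, the range offers two separate
routes across a sphere. By scaling, this gives infinitely many binary
choices within the same chain construction.

\emph{The bound $\theta\le5/6$.} In \cite{Shiraishi} this comes from
Kozma's scaling limit of loop-erased random walk~\cite{Kozma}, its
coupling with Brownian motion~\cite{SS}, its
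dimension~\cite{ShiraishiDim}, and Lawler's bound $5/3$ for the growth
exponent~\cite{LawlerLERW}. We carry out a version of Lawler's third
moment argument directly on the Brownian path, in terms of capacity.

\subsection{Organization}

Section~\ref{sec:growth} defines $\theta$ and proves \eqref{eq:moments}
and \eqref{eq:growth}. Section~\ref{sec:curves} proves the statements
about curves. Section~\ref{sec:bounds} shows that $1/2<\theta\le5/6$,
which completes the proof.

\section{The growth exponent}\label{sec:growth}

In this section we obtain upper bounds on distances from a tail
estimate, and matching lower bounds from H\"older functions that depend
only on the position of $W$.

\subsection{Notation and standard facts}

Let $(\cF_t)$ be the Brownian filtration, and for $h>0$ let
$W^{(h)}_t=h^{-1/2}W_{ht}$, again a standard Brownian motion. We use the
following facts, all found in \cite{MP}.
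\begin{enumerate}[label=\textup{(B\arabic*)}]
\item\label{B:holder} $W$ is locally H\"older of every exponent below $1/2$.
\item\label{B:transient} $W$ is transient, and from outside a closed ball
it has positive probability of never entering the ball. Planar Brownian
motion almost surely does not revisit its starting point.
\item\label{B:CM} (Cameron--Martin.) If $\phi$ is piecewise linear and
$\phi(0)=0$, then $W$ and $W+\phi$ have equivalent laws on any bounded
time interval. In particular, $W$ has positive probability of staying
within any given distance of $\phi$ on that interval.
\item\label{B:intersect} Two independent Brownian paths in $\R^3$, with
any starting points, meet with positive probability.
\item\label{B:kaufman} (Kaufman.) Almost surely, $\dimH W(A)=2\dimH A$
for all $A\subset[0,1]$.
\end{enumerate}

A \emph{chain} is a finite sequence of compact time intervals in which
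consecutive members have intersecting images under $W$. It \emph{joins}
$x$ to $y$ if its first image contains $x$ and its last contains $y$. A
real function $u$ on a time interval is \emph{compatible} if $W_s=W_t$
implies $u(s)=u(t)$. Suppose that $u$ is compatible and
$\alpha$-H\"older with constant $H$, and that a chain of $m$ intervals
of length at most $\ell$ in its domain joins $W_s$ to $W_t$. Adding the
changes of $u$ within the members gives
\begin{equation}\label{eq:telescope}
 |u(s)-u(t)|\le mH\ell^\alpha .
\end{equation}

The next lemma is the mixing property of Brownian scaling. It will be
our only zero--one law.

\begin{lemma}\label{lem:mixing}
Let $\cB$ be a Borel set of paths on $[0,\infty)$ with
$\Pp(W\in\cB)>0$, and let $h_j\downarrow0$ be deterministic. Almost
surely, $W^{(h_j)}\in\cB$ for infinitely many $j$.
\end{lemma}
\begin{proof}
The covariances between $W_s$ and $W^{(h)}_t$ are at most $t\sqrt h$, so
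the finite-dimensional laws of $(W,W^{(h)})$ converge, as $h\to0$, to
those of two independent Brownian motions. Both marginals are fixed.
Approximating indicators in $L^1$ by bounded continuous functions of
finitely many coordinates, we get
$\Pp(E\cap\{W^{(h)}\in\cB\})\to\Pp(E)\Pp(W\in\cB)$ for every event $E$
determined by $W$. Taking
$E=\{W^{(h_j)}\notin\cB\text{ for all }j\ge j_0\}$ and $h=h_j$ shows
that $\Pp(E)=0$.
\end{proof}

\subsection{The upper tail}

An \emph{$n$-cell} is an interval $[i/n,(i+1)/n]$ with $i\ge0$ an
integer, and an \emph{$n$-interval} is a union of finitely many
consecutive $n$-cells. For an $n$-interval $J$, let $\lambda_n(J)$ be
the least number of members in a chain of $n$-cells of $J$ that begins
with the first cell of $J$ and ends with the last. For an $n$-interval
$I$, set
\[
 Y_n(I)=\max\{\lambda_n(J):J\subset I\text{ an $n$-interval}\},
 \qquad Y_n=Y_n([0,1]).
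\]
Any two $n$-cells of $I$ are the ends of a chain of at most $Y_n(I)$
cells of $I$. In particular, such a chain joins any two points of
$W(I)$, and $L_n\le V_n<Y_n\le n$. Since neighbouring cells share an
endpoint, $\lambda_n$ and $Y_n(\cdot)$ are subadditive when an
$n$-interval is cut in two. Also, $Y_n(I)$ is increasing in $I$ and
depends only on the increments of $W$ in $I$. By scaling, it has the law
of $Y_m$ if $I$ consists of $m$ cells.

Let $\kappa_n$ be the least integer with $\Pp(Y_n\le\kappa_n)\ge1/2$.
It is nondecreasing in $n$, and $\Pp(Y_n\ge\kappa_n)\ge1/2$. Define
\[
 \theta=\limsup_{n\to\infty}\frac{\log\kappa_n}{\log n}\in[0,1].
\]
The following estimate is a version of \cite[Proposition~2.2]{Shiraishi}
for medians.

\begin{lemma}\label{lem:tail}
For all integers $n,j\ge1$, we have $\Pp(Y_n>2j\kappa_n)\le2^{-j}$.
\end{lemma}
\begin{proof}
We may replace $Y_n$ by $Y_1([0,n])$. Let $T_0=0$, and let $T_{i+1}$ be
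the first integer $t>T_i$ with $Y_1([T_i,t])>\kappa_n$, or infinity if
there is none. Given $\cF_{T_i}$ and $T_i<\infty$, the event
$T_{i+1}-T_i\le n$ has probability $\Pp(Y_n>\kappa_n)\le1/2$. Hence
$\Pp(T_j\le n)\le2^{-j}$. If $T_j>n$, the times $T_i$ cut $[0,n]$ into
at most $j$ pieces. On each piece $Y_1(\cdot)\le\kappa_n+1$, because one
more cell adds at most one. So $Y_1([0,n])\le j(\kappa_n+1)\le2j\kappa_n$.
\end{proof}

\subsection{Compatible functions from record scales}

At a scale where $\kappa_n/n^\rho$ sets a record, short intervals have
small diameter relative to the whole. Normalized distances at these
scales therefore yield a H\"older function.

\begin{lemma}\label{lem:record}
Let $0<\alpha<\theta$. There are constants $T\in(0,1]$ and $H$, and an
event in $\cF_T$ of positive probability, on which some compatible
$v:[0,T]\to[0,\infty)$ is $\alpha$-H\"older with constant $H$ and has
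$v(0)=0$, $v(T)\ge1$.
\end{lemma}
\begin{proof}
Fix $\rho\in(\alpha,\theta)$. By monotonicity of $\kappa_n$, the ratio
$\kappa_n/n^\rho$ is unbounded along powers of two. So there is an
infinite set $\cN$ of powers of two with
\[
 \kappa_{n/2^i}\le2^{-\rho i}\kappa_n\qquad(n\in\cN,\ 1\le2^i\le n).
\]
In particular, $\kappa_n\to\infty$. Choose $D$ with
$2(2i+3)2^{-\rho i}\le D2^{-\alpha i}$ for all $i\ge0$, and a power of
two $q$ with $Dq^{-\alpha}\le1/4$. Let $n\in\cN$, $n\ge q$. By
Lemma~\ref{lem:tail} with $j=2i+3$, a given $2^i$-cell $I$ with
$2^i\le n$ satisfies
\begin{equation}\label{eq:good}
 Y_n(I)\le D2^{-\alpha i}\kappa_n
\end{equation}
except with probability $2^{-2i-3}$. Since $\sum_i2^i2^{-2i-3}=1/4$,
with probability at least $1/4$ all these cells in $[0,1]$ satisfy
\eqref{eq:good} and also $Y_n\ge\kappa_n$. On this event take
$J\subset[0,1]$ with $\lambda_n(J)\ge\kappa_n$. Remove from $J$ the end
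portions, at most two, that do not fill a $q$-cell. Each has
$\lambda_n\le\kappa_n/4$ by \eqref{eq:good}, so what remains is a
$q$-interval with $\lambda_n\ge\kappa_n/2$.

With probability at least $1/4$ this happens for infinitely many
$n\in\cN$, and $[0,1]$ contains only finitely many $q$-intervals. Hence
there is a deterministic $q$-interval $[a,b]\subset[0,1]$ such that,
with positive probability, infinitely many $n\in\cN$ satisfy
\begin{equation}\label{eq:record}
 \lambda_n([a,b])\ge\kappa_n/2,\quad\text{and \eqref{eq:good} holds for
 all $2^i$-cells in $[a,b]$ with $q\le2^i\le n$.}
\end{equation}
This event concerns only the increments in $[a,b]$, so we may translate
time and assume that $[a,b]=[0,T]$.

For $t\in[0,T]$, let $v_n(t)$ be the least number of members in a chain
of $n$-cells of $[0,T]$ that begins with $[0,1/n]$ and whose last image
contains $W_t$. This function is compatible, $v_n(0)=1$, and
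$v_n(T)\ge\lambda_n([0,T])-1$. Concatenating chains gives
$|v_n(s)-v_n(t)|\le Y_n(I)$ whenever $s,t$ lie in an $n$-interval
$I\subset[0,T]$. Define $v=\limsup2v_n/\kappa_n$, pointwise, along the
$n$ satisfying \eqref{eq:record}. Then $v$ is compatible, $v(0)=0$ and
$v(T)\ge1$. If $2^{-i-1}<|s-t|\le2^{-i}\le1/q$, then $s$ and $t$ lie in
the same or neighbouring $2^i$-cells of $[0,T]$, and \eqref{eq:good}
gives
\[
 |v(s)-v(t)|\le4D2^{-\alpha i}\le8D|s-t|^\alpha .
\]
Dividing a longer increment into $q$ equal steps, we may take $H=8Dq$.
\end{proof}

Transience lets us continue this function by a constant.

\begin{proposition}\label{prop:function}
Let $0<\alpha<\theta$. There are a constant $H$ and a Borel set of paths
$\cB_\alpha$ with $\Pp(W\in\cB_\alpha)>0$ such that, when
$W\in\cB_\alpha$, some compatible $u:[0,\infty)\to[0,1]$ is
$\alpha$-H\"older with constant $H$, vanishes at $0$, and equals $1$ on
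$[1,\infty)$.

Consequently, almost surely there is a compatible $\alpha$-H\"older
function $u:[0,1]\to[0,1]$ with $u(0)=0$ and $u(1)=1$.
\end{proposition}
\begin{proof}
On the event of Lemma~\ref{lem:record}, the H\"older bound gives
$v\ge1/2$ on $[S,T]$ for a deterministic $S\in(0,T)$. Then
$u(t)=\min\{1,2v(t\wedge T)\}$ equals $1$ on $[S,\infty)$, and it is
compatible provided that
\begin{equation}\label{eq:escape}
 W([T,\infty))\cap W([0,S])=\varnothing .
\end{equation}
It suffices to show that \eqref{eq:escape} almost surely has positive
conditional probability given $\cF_T$. Apply \ref{B:transient} to the
first two coordinates of $W$, run backwards from time $T$. It shows that
the vertical line through $W_T$ misses the compact set $W([0,S])$. By
\ref{B:CM} and \ref{B:transient}, with positive probability the path
after time $T$ stays close to this line until it is outside a closed
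ball containing $W([0,S])$, and then never enters that ball.

For the last assertion, Lemma~\ref{lem:mixing} almost surely gives
$h\le1$ with $W^{(h)}\in\cB_\alpha$. If $u$ is the function for
$W^{(h)}$, take $t\mapsto u(t/h)$.
\end{proof}

\subsection{Almost sure growth and moments}

We can now see that the upper limit defining $\theta$ governs distances
at all scales.

\begin{proof}[Proof of \eqref{eq:moments} and \eqref{eq:growth}]
By Lemma~\ref{lem:tail} and the Borel--Cantelli lemma, almost surely
$V_n\le2\lceil2\log_2n\rceil\kappa_n\le n^{\theta+o(1)}$ for large $n$.
For $0<\alpha<\theta$, apply \eqref{eq:telescope} to the almost sure
function of Proposition~\ref{prop:function} and a shortest path in
$G_n$. This gives $L_n+1\ge cn^\alpha$ for all $n$, with a random $c>0$.
Since $1\le L_n\le V_n$ for $n\ge2$, letting $\alpha\uparrow\theta$
along a sequence proves \eqref{eq:growth}.

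Lemma~\ref{lem:tail} also gives
$\E[V_n^p]\le C_p\kappa_n^p\le n^{p\theta+o(1)}$. For any $\alpha<\theta$
we have $\E[L_n^p]\ge n^{p\alpha}\Pp(L_n\ge n^\alpha)$, and this
probability tends to one by \eqref{eq:growth}. This proves
\eqref{eq:moments}.
\end{proof}

\section{Minimizing curves}\label{sec:curves}

In this section we show that every curve from $W_0$ to $W_1$ in $K$ has
dimension at least $2\theta$. We then construct simple curves attaining
this bound, leaving enough freedom in the construction to obtain
continuum many.

\subsection{The dimension lower bound}

The deduction from Kaufman's theorem is that of
\cite[Lemma~3.3]{Shiraishi}.

\begin{proposition}\label{prop:lower}
Almost surely, $\dimH C\ge2\theta$ for every connected set $C\subset K$
that contains $W_0$ and $W_1$.
\end{proposition}
\begin{proof}
Let $0<\alpha<\theta$, and let $u:[0,1]\to[0,1]$ be given by
Proposition~\ref{prop:function}. By compatibility, $u=\bar u\circ W$ for
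a function $\bar u$ on $K$, which is continuous because $[0,1]$ is
compact. Put $A=\{t\in[0,1]:W_t\in C\}$. Then $u(A)=\bar u(C)$ is
connected and contains $0$ and $1$, so it has dimension one. As $u$ is
$\alpha$-H\"older, $\dimH A\ge\alpha$, and \ref{B:kaufman} gives
$\dimH C\ge2\alpha$. Let $\alpha\uparrow\theta$ along a sequence.
\end{proof}

\subsection{Arcs from nested chains}

Let $N_j=2^{j^2}$ for $j\ge0$, and call the $N_j$-cells in $[0,1]$ the
cells of \emph{level} $j$. Let $m_j$ be the maximum of $Y_{N_{j+1}}(I)$,
and $\omega_j$ the maximum diameter of $W(I)$, over these cells $I$.
Since $N_{j+1}/N_j=2^{2j+1}$, Lemma~\ref{lem:tail} and a union bound give
\[
 \Pp\bigl(m_j>4j^2\kappa_{2^{2j+1}}\bigr)\le2^{j^2}2^{-2j^2}\qquad(j\ge1).
\]
Thus almost surely $\log_2m_j\le(\theta+o(1))(2j+1)$. Summing over
levels, and using \ref{B:holder}, we obtain almost surely
\begin{equation}\label{eq:levels}
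 M_j:=\prod_{i<j}(5m_i)\le N_j^{\theta+o(1)},\qquad
 \omega_j\le N_j^{-1/2+o(1)} .
\end{equation}
Fix a path for which \eqref{eq:levels} holds and $W_1\ne W_0$.

Call a chain $(I_1,\dots,I_r)$ joining $W_0$ to $W_1$ \emph{minimal} if
no proper subsequence is a chain joining $W_0$ to $W_1$. Its members are
then distinct, and nonconsecutive terms of the list
\begin{equation}\label{eq:list}
 \{W_0\},\ W(I_1),\ \dots,\ W(I_r),\ \{W_1\}
\end{equation}
are disjoint. A \emph{refinement} of a minimal chain of level $j$ cells
is any chain obtained as follows. Choose $x_0=W_0$, $x_r=W_1$ and
$x_i\in W(I_i)\cap W(I_{i+1})$ for $0<i<r$. Replace each $I_i$ by a
chain of at most $5m_j$ cells of level $j+1$, contained in $I_i$, that
joins $x_{i-1}$ to $x_i$. Concatenate these chains and pass to a minimal
subsequence. Refinements exist, since $m_j$ cells already suffice in
each $I_i$.

The next lemma turns any sequence of refinements into an arc.

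\begin{lemma}\label{lem:arc}
Let $\cC_0=([0,1])$, and for each $j$ let $\cC_{j+1}$ be a refinement of
$\cC_j$. There is a simple curve $\eta$ from $W_0$ to $W_1$ that lies in
$\bigcup_{I\in\cC_j}W(I)$ for every $j$ and is $\beta$-H\"older whenever
$\beta>0$ and $2\theta\beta<1$.
\end{lemma}
\begin{proof}
For $I\in\cC_j$ and $l>j$, call the members of $\cC_l$ contained in $I$
its descendants. They form a block of $\cC_l$, and the blocks appear in
the order of $\cC_j$. No block is empty: the members of $\cC_j$ that have
descendants form a chain joining $W_0$ to $W_1$, and $\cC_j$ is minimal.
The block of $I$ therefore connects the two neighbours of $W(I)$ in the
list \eqref{eq:list}. These are disjoint compact sets and
$\omega_l\to0$, so the number of descendants of $I$ tends to infinity
with $l$.

Assign the parameter interval $[0,1]$ to the member of $\cC_0$.
Inductively, divide the parameter interval of each member of $\cC_j$
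equally, and in order, among its descendants in $\cC_{j+1}$. A division
point belongs to the interval on its right. The parameter intervals at
level $j$ have length at least $1/M_j$. Their maximal length tends to
zero, since each of them is eventually split, and splitting at least
halves the length.

Let $I_j(s)$ be the member of $\cC_j$ whose parameter interval contains
$s$. The compact sets $W(I_j(s))$ decrease to a single point, which we
call $\eta(s)$. Clearly $\eta(0)=W_0$ and $\eta(1)=W_1$. If $s\ne t$,
then for large $j$ the members $I_j(s)$ and $I_j(t)$ are neither equal
nor consecutive. Their images are disjoint, so $\eta(s)\ne\eta(t)$.

If $|s-t|\le1/M_j$, these members are equal or consecutive, so
$|\eta(s)-\eta(t)|\le2\omega_j$. Given $\varepsilon\in(0,1/4)$ and a
sufficiently small $|s-t|>0$, choose $j$ with
$N_{j+1}^{-\theta-\varepsilon}<|s-t|\le N_j^{-\theta-\varepsilon}$.
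By \eqref{eq:levels} and $N_{j+1}=N_j^{1+o(1)}$,
\[
 |\eta(s)-\eta(t)|\le2\omega_j\le N_{j+1}^{-1/2+\varepsilon}
 \le|s-t|^{(1/2-\varepsilon)/(\theta+\varepsilon)} .
\]
As $\varepsilon$ is arbitrary, the H\"older bounds follow.
\end{proof}

The image of a $\beta$-H\"older curve has upper box dimension at most
$1/\beta$. Together with Proposition~\ref{prop:lower}, this shows that
almost surely \emph{every} curve $\eta$ provided by Lemma~\ref{lem:arc}
satisfies
\begin{equation}\label{eq:dimension}
 \dimH\eta([0,1])=\dimB\eta([0,1])=2\theta=\mathfrak p_3(W).
\end{equation}

\subsection{Two routes across a sphere}

To obtain different curves, we look for a path that crosses a sphere
outwards, returns, and crosses again elsewhere, meeting itself on both
sides. Write $K_i=W([i-1,i])$.

\begin{lemma}\label{lem:routes}
There is a sphere $\Sigma$ centred at $0$ such that, with positive
probability,
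\begin{enumerate}
\item $K_1\cap K_5\ne\varnothing$ and $K_3\cap K_7\ne\varnothing$;
\item $K_1$ and $K_5$ lie strictly inside $\Sigma$, while $K_3$ and
$W([6,\infty))$ lie strictly outside;
\item $K_2\cap K_6\cap\Sigma=\varnothing$;
\item $W([0,7])\cap W([8,\infty))=\varnothing$.
\end{enumerate}
\end{lemma}
\begin{proof}
We first check that (i) has positive probability. With
$X_i=K_i-W_{i-1}$, it says that $W_4\in X_1-X_5$ and
$W_6-W_2\in X_3-X_7$. Given the increments of $W$ in $[i-1,i]$ for
$i=1,3,5,7$, the vector $(W_4,W_6-W_2)$ has a positive density on
$\R^6$. The two difference sets are independent and have the same law,
so it is enough that $X_1-X_5$ has positive expected volume. For an
independent copy $W'$ of $W$, \ref{B:intersect} and Fubini's theorem
show that $W([0,t])-W'([0,t])$ has positive expected volume for large
$t$. By scaling, this holds for $t=1$.

Choose $R$ so that, with positive probability, (i) holds and $|W|\le R$
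on $[0,8]$. Put $z=10R(e_1+e_2)$, where $e_1,e_2$ are the first two
coordinate vectors. Let $\phi$ be a piecewise linear path that equals
$0$ on $[0,1]\cup[4,5]$ and $z$ on $[2,3]\cup[6,7]$, and otherwise
follows the polygons
\[
 0,\,10Re_1,\,z\ \text{ on }[1,2];\qquad z,\,0\ \text{ on }[3,4];\qquad
 0,\,10Re_2,\,z\ \text{ on }[5,6];\qquad z,\,2z\ \text{ on }[7,8].
\]
Let $\Sigma$ have radius $5R$, and consider $W+\phi$ on the event just
chosen. It satisfies (i), because $K_1,K_5$ are not moved and $K_3,K_7$
are both translated by $z$. It satisfies (ii) up to time $8$. It can
meet $\Sigma$ only when $4R\le|\phi|\le6R$, and then its first
coordinate is at least $3R$ during $[1,2]$ and at most $R$ during
$[5,6]$. So it satisfies (iii). Finally, it stays in the closed ball of
radius $16R$ about $0$ until time $7$, and is outside this ball at time
$8$.

By \ref{B:CM}, $W$ itself has all these properties with positive
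probability. By \ref{B:transient}, it then avoids the ball after time
$8$ with positive conditional probability, which gives (iv) and the rest
of (ii).
\end{proof}

Each occurrence of this event gives a choice of refinement that can be
read off from the image of the final curve.

\begin{proposition}\label{prop:many}
Almost surely, the curves provided by Lemma~\ref{lem:arc} have continuum
many distinct images.
\end{proposition}
\begin{proof}
Put $h_j=1/(8N_j)$. By Lemma~\ref{lem:mixing}, almost surely $W^{(h_j)}$
satisfies (i)--(iv) for all $j$ in an infinite set $\mathcal J$ of
positive integers. Fix $j\in\mathcal J$, and let $\Sigma_j=\sqrt{h_j}\,\Sigma$.
The intervals $Q_i=[(i-1)h_j,ih_j]$, $1\le i\le8$, are
$N_{j+1}$-intervals whose union is the first cell of level $j$.

Let $\cC_j$ be any minimal chain of level $j$ cells. By (ii),
$W([8h_j,1])$ is outside $\Sigma_j$. So the first member of $\cC_j$ is
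$[0,8h_j]$, and all other members have their images outside $\Sigma_j$.
The point $x_1$ chosen in a refinement belongs to both $W([0,8h_j])$ and
$W([8h_j,1])$, hence to $W(Q_8)$ by (iv). By (i), both
\[
 (Q_1,Q_2,Q_3,Q_7,Q_8)\qquad\text{and}\qquad(Q_1,Q_5,Q_6,Q_7,Q_8)
\]
are chains joining $W_0$ to $x_1$. Any two points of $W(Q_i)$ are joined
by at most $m_j$ cells of level $j+1$ in $Q_i$. In refining $\cC_j$, we
can therefore replace its first member by at most $5m_j$ cells that all
lie in the first of these two routes, or all in the second.

The final curve runs from $W_0$ to $W_1$, so it meets $\Sigma_j$. By
(ii), it does so only in $W(Q_2)$ if the first route was used, and only
in $W(Q_6)$ if the second was used. By (iii), the two choices give
different images, whatever is done at other levels. Choosing a route for
each $j\in\mathcal J$ gives continuum many distinct images.
\end{proof}

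\section{Bounds on the exponent}\label{sec:bounds}

Lawler's theorem $\mathfrak p_3(W)>1$ and \eqref{eq:dimension} give
$\theta>1/2$. In this section we prove that $\theta\le5/6$ by erasing
loops from $W$ at unit time scale. A piece of the path is unlikely to
survive if escape from the earlier pieces is difficult, and it adds much
to their capacity if escape is easy. This is modelled on Lawler's
argument for loop-erased random walk~\cite{LawlerLERW}; for capacity
along discrete loop-erased paths, see also \cite{Markering}.

\subsection{Capacity increments}

We recall some classical potential theory \cite[Chapters~3 and~6]{PS}.
The form $\langle\mu,\nu\rangle=\iint|x-y|^{-1}\mu(dx)\nu(dy)$ is
positive definite on differences of finite measures of finite energy
$\langle\mu,\mu\rangle$. For a compact $A\subset\R^3$, let $g_A(x)$ be
the probability that Brownian motion from $x$ avoids $A$ at all positive
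times. There is a finite measure $e_A$ on $A$ with
$\int|x-y|^{-1}e_A(dy)=1-g_A(x)$ for all $x$. Its mass $\capa A$ is at
most the radius of any ball containing $A$. On $A$, the function $g_A$
vanishes almost everywhere for every measure of finite energy.

These facts give a lower bound on the growth of capacity.

\begin{lemma}\label{lem:capacity}
If $A\subset A'$ are compact and $\mu$ is a measure of finite energy on
$A'$, then
\[
 \Bigl(\int g_A\,d\mu\Bigr)^2\le
 \langle\mu,\mu\rangle\,(\capa A'-\capa A).
\]
\end{lemma}
\begin{proof}
We have $\langle e_A,e_A\rangle=\langle e_A,e_{A'}\rangle=\capa A$ and
$\langle e_{A'},e_{A'}\rangle=\capa A'$. Thus $e_{A'}-e_A$ has energy
$\capa A'-\capa A$. Moreover
$\langle e_{A'}-e_A,\mu\rangle=\int g_A\,d\mu$. Apply the
Cauchy--Schwarz inequality.
\end{proof}

\subsection{Loop-erasure at unit scale}

The following proposition is the last step in the proof of
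Theorem~\ref{thm:main}.

\begin{proposition}\label{prop:fivesixths}
We have $\theta\le5/6$.
\end{proposition}
\begin{proof}
Starting from $\sigma_0=0$ and $A_0=\varnothing$, define
\[
 J_k=[\sigma_k,\sigma_k+1],\qquad A_{k+1}=A_k\cup W(J_k),\qquad
 \sigma_{k+1}=\max\{t\ge0:W_t\in A_{k+1}\}.
\]
These times are finite by transience, and $\sigma_{k+1}\ge\sigma_k+1$.
The path avoids $A_k$ after time $\sigma_k$, so
$W_{\sigma_{k+1}}\in W(J_k)$. Given an integer $n\ge1$, let $m$ be the
first index with $\sigma_m\ge n$. Then $(J_0,\dots,J_{m-1})$ is a chain
in $[0,n+1]$ joining $W_0$ to $W_{\sigma_m}$. Let $0<\alpha<\theta$. On
the event $W^{(n)}\in\cB_\alpha$, whose probability does not depend on
$n$, Proposition~\ref{prop:function} and \eqref{eq:telescope} give
$m\ge n^\alpha/H$. It therefore suffices to prove that
$\E m\le n^{5/6+o(1)}$.

Put $\varepsilon=n^{-1/6}$. Let $Z$ be the Lebesgue measure of the set
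of times $s$ that are interior to some $J_k$, $k<m$, and satisfy
$g_{A_k}(W_s)\le\varepsilon$. Then
\begin{equation}\label{eq:split}
 m\le Z+\varepsilon^{-1}\sum_{k<m}\int_{J_k}g_{A_k}(W_s)\,ds .
\end{equation}

To bound $Z$, fix $s$ and repeat the construction with the maxima taken
over $t\le s$ only. Stop at the first index $k$ with $\sigma_k+1>s$, and
call the corresponding set $A(s)$. It is determined by $W|_{[0,s]}$. If
$s$ is interior to the interval $J_k$ of the original construction, the
two constructions agree up to index $k$. In that case $A(s)=A_k$, and
$W$ avoids $A(s)$ after time $s$. Given $\cF_s$, this avoidance has
probability $g_{A(s)}(W_s)$. So $s$ is counted in $Z$ with probability
at most $\varepsilon$, and $\E Z\le\varepsilon(n+1)$.

For the sum in \eqref{eq:split}, set
\[
 \xi_i=\int_i^{i+2}\!\!\int_i^{i+2}\frac{ds\,dt}{|W_s-W_t|},\qquad
 \Xi=\max_{0\le i<n}\xi_i,\qquad R_n=\max_{t\le n+1}|W_t| .
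\]
By It\^o's formula, $\int_0^2|W_t|^{-1}dt$ is $|W_2|$ minus a Gaussian
variable, so it has all moments. It stochastically dominates
$\int_s^2|W_t-W_s|^{-1}dt$ for each $s\in[0,2]$, so $\xi_0$ has all
moments by Minkowski's inequality. Hence
$\|\Xi\|_2\le n^{1/p}\|\xi_0\|_p$ for every $p\ge2$. Since
$\|R_n\|_2\le C\sqrt n$, we get $\E[\Xi R_n]\le n^{1/2+o(1)}$.

For $k<m$, the occupation measure of $W$ during $J_k$ is carried by
$A_{k+1}$ and has energy at most $\Xi$. Lemma~\ref{lem:capacity}, the
Cauchy--Schwarz inequality and $\capa A_m\le R_n$ give
\[
 \sum_{k<m}\int_{J_k}g_{A_k}(W_s)\,ds
 \le\sum_{k<m}\sqrt{\Xi\,(\capa A_{k+1}-\capa A_k)}
 \le\sqrt{m\,\Xi R_n}.
\]
Thus \eqref{eq:split} yields $m\le Z+m/2+\Xi R_n/(2\varepsilon^2)$, and
\[
 \E m\le2\varepsilon(n+1)+\varepsilon^{-2}n^{1/2+o(1)}=n^{5/6+o(1)}.
 \qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Equations \eqref{eq:moments} and \eqref{eq:growth} were proved in
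Section~\ref{sec:growth}. Lemma~\ref{lem:arc}, \eqref{eq:dimension} and
Proposition~\ref{prop:many} give $\mathfrak p_3(W)=2\theta$ and the
required curves. Lawler's theorem and Proposition~\ref{prop:fivesixths}
give $1/2<\theta\le5/6$.
\end{proof}

\begin{thebibliography}{99}
\small
\bibitem{BH} J.~B\"aumler and T.~Hutchcroft,
On self-similar random quotients of the line, arXiv:2610.39953 (2026).

\bibitem{Burdzy} K.~Burdzy, Percolation dimension of fractals,
\emph{J. Math. Anal. Appl.} \textbf{145} (1990), 282--288.

\bibitem{Fargason} C.~Fargason, Percolation dimension of Brownian motion
in $\R^3$, \emph{Electron. Commun. Probab.} \textbf{3} (1998), 51--63.

\bibitem{GLLQ} Y.~Gao, X.~Li, R.~Liu and W.~Qian, Non-existence of
several random fractals in Brownian motion and Brownian loop soup,
arXiv:2507.20324 (2025).

\bibitem{HY} J.~G.~Hocking and G.~S.~Young, \emph{Topology},
Addison-Wesley, 1961.

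\bibitem{Kozma} G.~Kozma, The scaling limit of loop-erased random walk
in three dimensions, \emph{Acta Math.} \textbf{199} (2007), 29--152.

\bibitem{LawlerCut} G.~F.~Lawler, Hausdorff dimension of cut points for
Brownian motion, \emph{Electron. J. Probab.} \textbf{1} (1996), no.~2,
1--20.

\bibitem{LawlerLERW} G.~F.~Lawler, Loop-erased random walk, in
\emph{Perplexing Problems in Probability}, Birkh\"auser, 1999, 197--217.

\bibitem{Markering} M.~Markering, Capacity of loop-erased random walk,
arXiv:2411.13505 (2024).

\bibitem{MP} P.~M\"orters and Y.~Peres, \emph{Brownian Motion},
Cambridge University Press, 2010.

\bibitem{Pemantle} R.~Pemantle, The probability that Brownian motion
almost contains a line, \emph{Ann. Inst. H. Poincar\'e Probab. Statist.}
\textbf{33} (1997), 147--165.

\bibitem{PS} S.~C.~Port and C.~J.~Stone, \emph{Brownian Motion and
Classical Potential Theory}, Academic Press, 1978.

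\bibitem{SS} A.~Sapozhnikov and D.~Shiraishi, On Brownian motion, simple
paths, and loops, \emph{Probab. Theory Related Fields} \textbf{172}
(2018), 615--662.

\bibitem{ShiraishiDim} D.~Shiraishi, Hausdorff dimension of the scaling
limit of loop-erased random walk in three dimensions,
\emph{Ann. Inst. H. Poincar\'e Probab. Statist.} \textbf{55} (2019),
791--834.

\bibitem{Shiraishi} D.~Shiraishi, Graph distance and percolation
dimension of three-dimensional Brownian motion, arXiv:2610.32137 (2026).

\bibitem{Zhan} D.~Zhan, Loop-erasure of planar Brownian motion,
\emph{Comm. Math. Phys.} \textbf{303} (2011), 709--720.
\end{thebibliography}
\end{document}
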